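\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hyperbolic monotonicity of finite order\\ without power regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondesson and Simon characterized the functions all of whose positive powers are hyperbolically monotone of order $k$. We drop the assumption on the powers. For every $k$, we show that $k$ quadratic analogues of Widder's inequalities are necessary for hyperbolic monotonicity of order $k$, and sufficient up to a power depending only on $k$. For $k=2$ and $k=3$ we obtain exact characterizations by differential inequalities. For $k=2$ we deduce a canonical representation of the whole class, by an interval and an arbitrary Radon measure. We also prove that a non-integer power never preserves hyperbolic monotonicity of sufficiently large order, which answers a question of these authors.
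\end{abstract}

\noindent 2010 {\sl Mathematics Subject Classification.} 26A48, 34B15, 44A15, 60E10.

\noindent {\sl Keywords and phrases:} Canonical representation, differential inequality, hyperbolic monotonicity, Widder condition.

\section{Introduction and statement of the results}

Throughout, $k\ge2$ is an integer and $f$ is a continuous non-negative function on $(0,\infty)$, not identically zero. A function $h$ on $(2,\infty)$ is $k$-monotone when $(-1)^jh^{(j)}$ is non-negative, non-increasing and convex for $0\le j\le k-2$. By \cite{Wi}, this means that
\begin{equation}\label{Wil}
h(w)\;=\;a+\int (z-w)_+^{k-1}\,\nu(dz)
\end{equation}
for some $a\ge0$ and some non-negative measure $\nu$. Following Bondesson \cite{LB97}, we call $f$ hyperbolically monotone of order $k$, and write $f\in\HM_k$, if $f(uv)f(u/v)$ is a $k$-monotone function of $w=v+v^{-1}$ for every $u>0$. These classes are stable under products, pointwise limits and multiplicative convolution \cite{LB97}. They provide mixing densities for generalized gamma convolutions \cite{BB,Sj}.

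The two extreme orders are well understood. Order one means that $\log f(e^s)$ is concave, and infinite order is described by two Stieltjes functions \cite{LB92}. Finding a canonical representation for the intermediate orders is stated as an open problem in \cite{BB} and \cite{BS}. To our knowledge, the best result so far is that of Bondesson and Simon \cite{BS}. It deals with the \emph{power regular} functions, those with $f^p\in\HM_k$ for every $p>0$. Their Theorem 2 represents these functions by two Stieltjes functions of order $k$. In differential form (the Corollary in \cite{BS}), it says that they are the positive functions satisfying the Widder conditions
\begin{equation}\label{Wid}
(-1)^j\,(x^j(\log f)')^{(2j-1)}\;\ge\;0,\qquad j=1,\ldots,k.
\end{equation}
Power regularity makes the problem linear in $\log f$. It is a real restriction, which excludes for instance every function with a zero. The purpose of this paper is to do without it.

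We work in logarithmic coordinates and set
$$I=\{s\in\RR:\ f(e^s)>0\},\qquad m(s)=-\frac{d^2}{ds^2}\log f(e^s),$$
$$A_1=m,\qquad A_{j+1}=\frac{j^2A_j-A_j''}{4j+2}\cdot$$
Up to a positive factor, $A_j(s)$ is the left-hand side of (\ref{Wid}) at $x=e^s$. Let
$$\BB_j(a)\;=\;\sum_\pi\prod_{b\in\pi}a_{|b|}$$
be the complete Bell polynomials, the sum running over the partitions of $\{1,\ldots,j\}$. Thus $\BB_1=a_1$, $\BB_2=a_2+a_1^2$ and $\BB_3=a_3+3a_1a_2+a_1^3$.

\begin{definition}
We write $f\in\cW_k$ if $I$ is an interval, $f(e^s)$ is of class $\cC^{2k-2}$ on $I$, and
$$\BB_j(A_1,\ldots,A_j)\;\ge\;0\quad\mbox{on $I$},\qquad j=1,\ldots,k,$$
where $A_k$ is understood as a distribution.
\end{definition}

For smooth $f$, these inequalities say that the derivatives of $f(uv)f(u/v)$ in $w$ have the right sign at the single point $w=2$. They are hyperbolic analogues of the extended Laguerre inequalities for entire functions, see \cite{Ca}. For $k=2$ they read
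\begin{equation}\label{W2}
m\;\ge\;0,\qquad m''\;\le\;m+6m^2.
\end{equation}
Our first result holds at every order.

\begin{theorem}\label{T1}
For every $k\ge2$ there is a finite constant $p_k$ such that:
\begin{itemize}
\item[(a)] if $f\in\HM_k$, then $f\in\cW_k$;
\item[(b)] if $f\in\cW_k$, then $f^p\in\HM_k$ for every $p\ge p_k$.
\end{itemize}
\end{theorem}

Replacing $f$ by $f^p$ multiplies each $A_j$ by $p$, and $p^{-1}\BB_j(pA)\to A_j$ as $p\to0$. This gives the following corollary, whose second half is the criterion (\ref{Wid}) of \cite{BS}.

\begin{corollary}
Some positive power of $f$ lies in $\HM_k$ if and only if some positive power of $f$ lies in $\cW_k$. All positive powers of $f$ lie in $\HM_k$ if and only if $f\in\cW_k$ and $A_1,\ldots,A_k\ge0$.
\end{corollary}

Some loss is unavoidable in (b). Indeed $(1-x)_+$ belongs to every $\cW_k$, whereas $(1-x)_+^p\in\HM_k$ only for $p\ge k-1$. For the first two orders we can remove the loss entirely.

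\begin{theorem}\label{T2}
One has $f\in\HM_2$ if and only if $f\in\cW_2$. One has $f\in\HM_3$ if and only if $f\in\cW_3$ and $\sqrt f\in\cW_2$.
\end{theorem}

This leads to a solution of the representation problem in its first open case.

\begin{theorem}\label{T3}
Let $I$ be a non-empty open interval and $\rho$ a non-negative Radon measure on $I$. The equation
\begin{equation}\label{ODE}
-m''+m+6m^2\;=\;\rho
\end{equation}
has a unique continuous non-negative solution $m_{I,\rho}$ on $I$ tending to $+\infty$ at each finite endpoint of $I$. One has $f\in\HM_2$ if and only if
$$f(x)\;=\;C\,x^{\beta}\exp\Big[-\int_{s_0}^{\log x}(\log x-s)\,m_{I,\rho}(s)\,ds\Big]\,{\bf 1}_{\{\log x\in I\}}$$
for such a pair $(I,\rho)$, with $s_0\in I$, $C>0$ and $\beta\in\RR$. The pair $(I,\rho)$ is determined by $f$.
\end{theorem}

No integrability condition is imposed on $\rho$. By (\ref{W2}), one has $f^p\in\HM_2$ exactly when $m''\le m+6pm^2$, so that $\HM_2$ is stable under powers $p\ge1$. Remark 4(a) in \cite{BS} asks whether the same is true of every $\HM_k$. The answer is no.

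\begin{theorem}\label{T4}
For every $k\ge2$, the function
$$f_k(x)\;=\;\frac{(1+x-\eps)^2+\eps^2}{(1+x)^5},\qquad \eps=\frac{1}{\sqrt{10(k+3)}},$$
belongs to $\HM_k$. For every non-integer $p>0$ there is a constant $C_p$ such that $f_k^p\notin\HM_j$ whenever $j\ge C_p\sqrt k$. In particular, $f_k^p\notin\HM_k$ for $k\ge C_p^2$.
\end{theorem}

Let us stress what is not proved. The natural extension of Theorem \ref{T2} would be that $f\in\HM_k$ if and only if $f\in\cW_k$ and $f^{1/(k-1)}\in\cW_2$. We can neither prove nor disprove this for $k\ge4$. Our canonical representation concerns $k=2$ only.

Several tools are borrowed. Lemma \ref{Ker} below is an integrated form of Lemmas 4 and 5 in \cite{BS}. Lemma \ref{Grad} is a one-dimensional gradient bound in the spirit of Modica \cite{Mo}. The proof of Theorem \ref{T3} rests on the estimate of Keller and Osserman \cite{Ke,Os}, and the absence of any condition at infinity is the phenomenon found by Brezis \cite{Br}. Theorem \ref{T4} exploits the classical fact that powers need not preserve complete monotonicity, see \cite{LN}.

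Sections 2 to 5 contain the proofs of the four theorems, in order. Section 6 gives examples, among them a proof of the conjecture of \cite{BS} on Gegenbauer polynomials.

\section{Proof of Theorem \ref{T1}}

In Sections 2 and 3, the letters $y<x$ denote points of $I$, and we put
$$s=\frac{x+y}{2},\qquad t=\frac{x-y}{2},\qquad c=\coth t,\qquad \alpha=\int_y^x m.$$
With $u=e^s$ and $w=2\cosh t$, the function to be studied is $G(w)=f(e^x)f(e^y)$. Set $\lambda_j=(2\sinh t)^j(-\partial_w)^j\log G$. Then
\begin{equation}\label{Rec}
\lambda_1=\alpha,\qquad \lambda_{j+1}=(jc-\partial_t)\lambda_j,
\end{equation}
and Fa\`a di Bruno's formula gives
\begin{equation}\label{Faa}
(2\sinh t)^j(-\partial_w)^jG^p\;=\;G^p\,\BB_j(p\lambda_1,\ldots,p\lambda_j).
\end{equation}
If $m\equiv0$, then $f$ is a power function and there is nothing to prove. We exclude this case. In this section, $C$ stands for various positive constants depending only on $k$.

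\subsection{A priori estimates}

\begin{lemma}\label{Ker}
Suppose $f\in\cW_k$. Let $g(z)=(\cosh t-\cosh z)/\sinh t$ and $\gamma_j=(2j-1)!/(j-1)!^2$. Then
$$\lambda_j\;=\;\gamma_j\int_{-t}^t g(z)^{j-1}A_j(s+z)\,dz,\qquad j=1,\ldots,k.$$
The same holds for every $f$ which is smooth on $I$, and then $(2t)^{-j}\lambda_j\to A_j(s)$ as $t\to0$.
\end{lemma}

\begin{proof}
Both sides are linear in $m$, and $A_k$ is a measure, so that by mollification we may suppose $m$ smooth. The case $j=1$ is clear. We have $\partial_tg=1-cg$, $(\partial_zg)^2=1-2cg+g^2$ and $\partial_z^2g=g-c$, whence
$$(j^2-\partial_z^2)\,g^j\;=\;j\,(jc-\partial_t)\,g^{j-1}.$$
Two integrations by parts and (\ref{Rec}) give the formula at rank $j+1$, because $j\gamma_{j+1}=(4j+2)\gamma_j$. Boundary terms occur only for $j=1$, and they equal $-m(x)-m(y)$ on both sides. The limit follows from $g\sim(t^2-z^2)/2t$ and the beta integral.
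\end{proof}

\begin{lemma}\label{Grad}
Let $m\not\equiv0$ be a continuous solution of {\rm(\ref{W2})} on an open interval $I$, unbounded near each finite endpoint. Then
$$m\;=\;\frac{1}{4\sinh^2(r/2)}$$
for some positive $1$-Lipschitz function $r$. If $d$ is the distance to a finite endpoint, then $r\le d$ and $m\ge d^{-2}-1/12$.
\end{lemma}

\begin{proof}
The function $m'$ has locally bounded variation and only negative jumps. Let $V=m^2+4m^3$ and suppose that $m'(s_0)>\sqrt{V(s_0)}$. On the largest interval $(s_1,s_0]$ where $m'>0$, the function $m'^2-V$ is non-increasing by (\ref{W2}). Hence $m'$ is bounded away from zero there. Since $m'(s_1-)\ge m'(s_1+)$ if $s_1\in I$, the point $s_1$ must be the left endpoint of $I$. It is finite because $m\ge0$, and $m$ is bounded near it. This is a contradiction.

By symmetry we get $m'^2\le V$ almost everywhere. This implies $m>0$ by Gronwall's lemma, and is then equivalent to $|r'|\le1$. Finally, $r$ tends to zero at a finite endpoint, and $\sinh^{-2}z\ge z^{-2}-1/3$.
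\end{proof}

The lemma applies to every $f\in\cW_2$, because $\log f(e^s)\to-\infty$ at a finite endpoint of $I$. Near such a point, $\log f(e^s)-\log d-s^2/24$ is concave and hence bounded above, so that
\begin{equation}\label{Edge}
f(e^s)\;=\;O(d).
\end{equation}

Set $\mu=\sqrt{1+4m}=\coth(r/2)$. The function $1/\mu$ is $\frac12$-Lipschitz and at most $d/2$. Hence the interval
$$J_s=[s-1/\mu(s),\,s+1/\mu(s)]$$
lies in $I$, and $\frac23\mu(s)\le\mu\le2\mu(s)$ on it. We shall use the following Harnack principle, for continuous $h$:
\begin{equation}\label{Har}
h\ge0\ \mbox{ and }\ h''\le C\mu^2h\quad\Longrightarrow\quad |h'|\le C'\mu h\ \mbox{ a.e.}
\end{equation}
To see it, write $h''\le\omega^2h$ on $J_s$, with $\omega=2\sqrt C\mu(s)$. Variation of constants gives
$$0\;\le\; h(s\pm z)\;\le\; h(s)\cosh\omega z\pm\omega^{-1}h'(s)\sinh\omega z,$$
and it suffices to take $z=1/\mu(s)$. In particular, such a function $h$ is comparable to $h(s)$ on $J_s$.

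Let now $b$ be the number of partitions of a set with $k$ elements, and let $K=2b+1$. Define recursively
$$S_j=\sum_{0<i<j}\bar A_i\bar A_{j-i},\qquad \bar A_j=A_j+KS_j,$$
so that $S_1=0$ and $\bar A_1=m$.

\begin{proposition}\label{Est}
Suppose $f\in\cW_k$. Then:
\begin{itemize}
\item[(i)] $A_j\ge-bS_j$, $\ \bar A_j\ge|A_j|$ and $\bar A_j\ge S_j$ for $j\le k$;
\item[(ii)] $\bar A_j''\le C\mu^2\bar A_j$ and $|\bar A_j'|\le C\mu\bar A_j$ for $j\le k-1$;
\item[(iii)] $\bar A_j\le C\mu^2\bar A_{j-1}$ for $2\le j\le k-1$;
\item[(iv)] $|m^{(i)}|\le C\mu^{i+2}$ for $0\le i\le2k-3$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i) below rank $j$. Then $\bar A_i\bar A_l\le\bar A_{i+l}$ for $i+l<j$. Hence every partition with at least two blocks contributes at most $S_j$, in absolute value, to $\BB_j(A)$. The inequality $\BB_j(A)\ge0$ gives $A_j\ge-bS_j$, and the rest of (i) follows from the choice of $K$.

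We prove (ii) and (iii) together, assuming both below rank $j\le k-1$. By the Leibniz formula, $S_j''\le C\mu^2S_j$. For $2\le i\le j-1$ we have
$$\bar A_i\bar A_{j+1-i}\;\le\; C\mu^2\bar A_{i-1}\bar A_{j+1-i}\;\le\; C\mu^2\bar A_j,$$
and also $\bar A_1\bar A_j\le\mu^2\bar A_j$. Therefore
\begin{equation}\label{Sj}
S_{j+1}\;\le\;C\mu^2\bar A_j.
\end{equation}
It follows that
$$A_j''\;=\;j^2A_j-(4j+2)A_{j+1}\;\le\; j^2\bar A_j+CS_{j+1}\;\le\; C\mu^2\bar A_j.$$
Together with (\ref{Har}), this proves (ii).

For (iii), choose a smooth probability density $\chi$ supported in $J_s$, with $\int|\chi''|\le C\mu(s)^2$. By (ii), the functions $\bar A_j$ and $\bar A_{j-1}$ are comparable on $J_s$ to their values at $s$. Using (\ref{Sj}) at rank $j-1$, we get
$$\bar A_j(s)\;\le\; C\int\chi\bar A_j\;\le\; C\int\big(\chi+|\chi''|\big)\bar A_{j-1}+C\int\chi S_j\;\le\; C\mu(s)^2\bar A_{j-1}(s).$$

It follows that $|A_j|\le C\mu^{2j}$ and $|A_j'|\le C\mu^{2j+1}$ for $j\le k-1$. This implies (iv), since $m^{(2j-2)}$ is a linear combination of $A_1,\ldots,A_j$.
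\end{proof}

\subsection{Proof of part (a)}

Let $f\in\HM_k$. Then $\log f(e^s)$ is concave, so that $I$ is an interval. Moreover, $f$ is the pointwise limit of smooth positive functions $f_n\in\HM_k$, namely its multiplicative convolutions with log-normal densities; see Remark 5 in \cite{BS}. Letting $t\to0$ in (\ref{Faa}) and using Lemma \ref{Ker}, we see that $f_n\in\cW_k$.

By concavity, the integrals of the corresponding functions $m_n$ over any compact subset of $I$ are bounded. By Lemma \ref{Grad},
$$m_n(s+z)\;\ge\;\frac{1}{4\sinh^2((r_n(s)+|z|)/2)}\cdot$$
Hence $r_n$ stays locally away from zero, that is, $m_n$ is locally bounded on $I$. By Proposition \ref{Est}(iv) and Ascoli's theorem, a subsequence of $m_n$ converges in $\cC^{2k-4}_{\rm loc}(I)$, and its limit is $m$. The inequalities $\BB_j(A)\ge0$ pass to the limit, the last one in the sense of distributions. \qed

\subsection{Proof of part (b)}

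Let $f\in\cW_k$ and $[y,x]\subset I$. We claim that there are numbers $R_1,\ldots,R_k\ge0$ such that
\begin{equation}\label{Claim}
|\lambda_j-R_j|\;\le\;C\sum_{0<i<j}R_iR_{j-i},\qquad j=1,\ldots,k.
\end{equation}
Put $\tau=\min(t,1)$ and $\mu_*=\max_{[y,x]}\mu$.

\medskip
Suppose first that $\tau\mu_*\le2$. We take
$$R_j=\gamma_j\int_{-t}^tg(z)^{j-1}\bar A_j(s+z)\,dz.$$
We have $g\le\tau$ on $[-t,t]$, and $g\ge\tau/C$ at distance at least $\tau/2$ from $\pm t$. Every $z\in[-t,t]$ is within distance $\tau$ of all the points of some interval of length $\tau/2$ on which $g\ge\tau/C$. For $i\le k-1$, Proposition \ref{Est}(ii) gives $|\bar A_i'|\le C\bar A_i/\tau$ on $[y,x]$. Therefore
$$g(z)^i\,\bar A_i(s+z)\;\le\;\tau^i\bar A_i(s+z)\;\le\;CR_i.$$
By Lemma \ref{Ker}, we obtain
$$0\;\le\;R_j-\lambda_j\;=\;K\gamma_j\sum_{0<i<j}\int_{-t}^t(g^i\bar A_i)\,(g^{j-i-1}\bar A_{j-i})\;\le\;C\sum_{0<i<j}R_iR_{j-i}.$$

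Suppose next that $\tau\mu_*>2$, and let $\mu_*$ be attained at $s_*$. One half of $J_{s_*}$ lies in $[y,x]$. On this half we have $\mu\ge\frac23\mu_*\ge\frac43$, and hence $m\ge\mu_*^2/C$. It follows that $\mu_*\le C\alpha$. By (\ref{Rec}) and $\partial_tc=1-c^2$, the function $\lambda_j$ is a linear combination of the terms $c^l\partial_t^i\alpha$ with $i+l\le j-1$. Now $c\le2/\tau\le\mu_*$, and Proposition \ref{Est}(iv) gives $|\partial_t^i\alpha|\le C\mu_*^{i+1}$ for $1\le i\le k-1$. Thus $|\lambda_j|\le C\alpha^j$, and (\ref{Claim}) holds with $R_j=\alpha^j$.

\medskip
We now substitute (\ref{Claim}) in $\BB_j(p\lambda)$. The difference $\BB_j(p\lambda)-\BB_j(pR)$ is bounded by a finite sum of terms $Cp^nR_{j_1}\cdots R_{j_l}$, with $j_1+\cdots+j_l=j$ and $l>n$. Each monomial $p^lR_{j_1}\cdots R_{j_l}$ occurs in $\BB_j(pR)$. Hence, for $p\ge1$,
$$\BB_j(p\lambda)\;\ge\;(1-C/p)\,\BB_j(pR).$$
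By (\ref{Faa}), if $p$ is large enough in terms of $k$, then $(-\partial_w)^jG^p\ge0$ for all $j\le k$ wherever $G>0$.

It remains to look at the edge of the support. If $s\notin I$, then $G\equiv0$. Otherwise $G$ is positive on some interval $[2,w_0)$ and vanishes afterwards. Suppose that $w_0<\infty$. The limits $\ell_j$ of $(-\partial_w)^jG^p$ as $w\uparrow w_0$ exist for $j\le k-1$, and Taylor's formula gives $G^p\ge\ell_j(w_0-w)^j/j!$. On the other hand, $G^p=O((w_0-w)^p)$ by (\ref{Edge}). If $p>k-2$, then $\ell_0=\cdots=\ell_{k-2}=0$, and $G^p$ is $k$-monotone on $(2,\infty)$. \qed

\section{Proof of Theorem \ref{T2}}

The only if parts follow from Theorem \ref{T1}(a), once we know that $f\in\HM_3$ implies $\sqrt f\in\HM_2$. This is true because, by (\ref{Wil}), the square root of a $3$-monotone function is an $L^2$-norm of non-negative, non-increasing, convex functions of $w$.

For the if parts, the argument at the edge of the support is the one just given. It is therefore enough to check the sign of the $k$-th derivative wherever $G>0$. We write
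$$m_+=m(x),\qquad m_-=m(y),\qquad \sigma=\frac{c^2-1}{2}=\frac1{2\sinh^2t},$$
and we note that $\partial_xc=-\sigma$ and $\partial_x\sigma=-c\sigma$. The reflection $s\mapsto-s$ preserves all our classes and exchanges the roles of $x$ and $y$.

\subsection{The case $k=2$}

Let $f\in\cW_2$. We have to show that
$$N\;=\;\BB_2(\lambda)\;=\;\alpha^2+c\alpha-m_+-m_-$$
is non-negative. Set $X=\partial_xN$, $Y=-\partial_yN$ and $Z=-\partial_yX$. At every point $x$ where $m$ is differentiable, we have
\begin{equation}\label{X}
X=(2\alpha+c)m_+-\sigma\alpha-m'(x),
\end{equation}
\begin{equation}\label{Z}
Z=2m_+m_--\sigma(m_++m_--c\alpha)=2m_+m_-+\sigma(N-\alpha^2).
\end{equation}
Expanding $\alpha$ to the second order shows that $X\to0$ as $y\uparrow x$. Also $N\to0$ as $x\downarrow y$.

We claim that
\begin{equation}\label{Zlow}
Z\;\ge\;-\sigma N^-,\qquad\mbox{where } N^-=\max(-N,0).
\end{equation}
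If $\sigma\alpha^2\le2m_+m_-$, this is clear from the second expression in (\ref{Z}). Otherwise we have $\alpha>2\sqrt{m_+m_-}\,\sinh t$. Put $a_\pm=1/(2\sqrt{m_\pm})$. The first expression in (\ref{Z}) gives
$$Z\;\ge\;4\sigma m_+m_-\big(\sinh^2t+2a_+a_-\cosh t-a_+^2-a_-^2\big).$$
With the notation of Lemma \ref{Grad}, $a_+=\sinh(r(x)/2)$ and $a_-=\sinh(r(y)/2)$. For fixed $a_\pm$, the bracket increases with $t$ and vanishes at $t=|r(x)-r(y)|/2$. Since $r$ is $1$-Lipschitz, we get $Z\ge0$, and (\ref{Zlow}) is proved.

Let $\rho=m+6m^2-m''\ge0$. By Lemma \ref{Ker},
$$N\;=\;\int_{-t}^t g\,d\rho+\alpha^2-6\int_{-t}^tg\,m^2.$$
The last two terms equal $4t^2m(s)^2+O(t^3)$ and $-4t^2m(s)^2+O(t^3)$, locally uniformly, because $m$ is locally Lipschitz. Hence, on a given compact subinterval of $I$, the supremum $\Theta$ of $N^-/(x-y)^3$ is finite. From (\ref{Zlow}) and $\sigma\le2(x-y)^{-2}$ we deduce
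$$N\;\ge\;-\int_y^x\!\!\int_y^{x'}2\Theta\,(x'-y')\,dy'dx'\;=\;-\frac{\Theta}{3}(x-y)^3.$$
Thus $\Theta\le\Theta/3$, that is $N\ge0$. \qed

\medskip
By (\ref{Zlow}) and integration from the diagonal, this proof also shows that
\begin{equation}\label{Pos}
X,\ Y,\ Z\;\ge\;0.
\end{equation}

\subsection{The case $k=3$}

Let $f\in\cW_3$ with $\sqrt f\in\cW_2$. In this paragraph, $m$, $A_j$, $\lambda_j$, $\alpha$, $N$, $X$, $Y$ and $Z$ refer to $\sqrt f$. The assumptions are $m\ge0$, $\BB_2(A)\ge0$ and $\BB_3(2A)\ge0$. Setting $\kappa=4\alpha+2c$ and using (\ref{Rec}), we have to prove that
$$H\;=\;\tfrac12\BB_3(2\lambda)\;=\;\kappa N-X-Y\;\ge\;0.$$

We may suppose that $m$ is smooth and tends to $+\infty$ at both ends of $I$, and that the three assumed inequalities are strict. Indeed, $\HM_3$ is closed under pointwise limits, and we can approximate $f$ in two steps. First we add $\eps\cosh s$ to $m$. This changes neither $A_2$ nor $A_3$. By Lemma \ref{Grad} and the binomial formula for Bell polynomials, it gives the behaviour at both ends and the strict inequalities. Then we replace $m$ by $\int m(s+\eps(s)z)\chi(z)\,dz$, where $\chi$ is a mollifier and $\eps(\cdot)>0$ is smooth. The inequalities persist if $\eps(\cdot)$ and its first four derivatives are locally small enough, because $m\in\cC^2$, $m'''$ is locally bounded, and the third inequality bounds $m''''$ from below by a continuous function.

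\medskip
\noindent{\it Step 1: two further inequalities at one point.} Put
$$\nu=\sqrt{\BB_2(A)}>0,\qquad\vartheta=m+\ii\nu,\qquad \Phi(\vartheta)=\vartheta\sqrt{1+4\vartheta}=\xi_0+\ii\eta_0.$$
Since $\vartheta$ lies in the open first quadrant, we have $\eta_0>0$. Also $\Phi'=(1+6\vartheta)/\sqrt{1+4\vartheta}$ has positive imaginary part. We claim that
\begin{equation}\label{One}
|m'|<\xi_0\qquad\mbox{and}\qquad m'\nu'<\xi_0\eta_0\qquad\mbox{on } I.
\end{equation}

By the definition of $\nu$, we have $m''=\re(\vartheta+6\vartheta^2)=\re(\Phi\Phi')$. Hence $\vartheta''=\vartheta+6\vartheta^2-\ii\beta$ for some real function $\beta$. Let $\Omega=\Phi^2-\vartheta'^2$. Using $A_2=-\re\vartheta^2$, we compute
$$5\,\BB_3(2A)\;=\;\re\big((\vartheta^2)''-4\vartheta^2-20\vartheta^3\big)\;=\;2(\beta\nu-\re\Omega).$$
Thus $\beta\nu>\re\Omega$. Moreover,
\begin{equation}\label{Der}
(\im\Omega)'=2\beta m',\qquad (\xi_0\mp m')'=\re\big(\Phi'\,(\vartheta'\mp\Phi)\big).
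\end{equation}
The second inequality in (\ref{One}) means that $\im\Omega>0$.

At a point where $m'=0$ and $m''\ge0$, the claim holds because $\xi_0\eta_0=\nu(m''+4\nu^2)>0$. Every maximal interval on which $m'>0$ starts at such a point. Suppose that (\ref{One}) fails for a first time inside this interval. If $\im\Omega=0$ there, then $\nu'=\xi_0\eta_0/m'\ge\eta_0$. Hence
$$\re\Omega=(\xi_0^2-m'^2)+(\nu'^2-\eta_0^2)\ge0,$$
so that $\beta>0$ and $(\im\Omega)'>0$. This is impossible at a first zero. Otherwise $m'=\xi_0$ and $\nu'<\eta_0$. Then $(\xi_0-m')'=(\eta_0-\nu')\im\Phi'>0$, which is impossible too. By reflection, (\ref{One}) holds wherever $m'\neq0$.

There remain the points where $m'=0$ and $m''<0$. On both sides of such a point the two functions $\xi_0\mp m'$ are positive. If $\xi_0$ vanished at the point, so would both their derivatives. By (\ref{Der}) we would get $\nu'=\eta_0=-\eta_0$, which is absurd. This proves (\ref{One}).

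\medskip
\noindent{\it Step 2: identities at two points.} Set
$$\delta=m_+-m_-,\qquad P=\kappa m_+-2\sigma\alpha,\qquad Q=\kappa m_--2\sigma\alpha,$$
so that $P-Q=\kappa\delta$. From (\ref{X}) and (\ref{Z}) we get
\begin{equation}\label{Id}
m'(x)=\frac P2-X,\qquad\partial_xQ=2Z,\qquad\partial_xZ=\frac\kappa2Z-2c\sigma N+(\sigma-2m_-)X.
\end{equation}
Using the last identity, its reflection, and $\partial_x\kappa=4m_+-2\sigma$, we find
\begin{align}
-\partial_x\partial_yH&=3(2m_+-\sigma)Y+3(2m_--\sigma)X+6c\sigma N\label{H1}\\
&=6(NQ+\delta Y)+3(\sigma-2m_-)H.\label{H2}
\end{align}

We have $N>0$ near the diagonal, and hence everywhere by (\ref{Pos}). Put
$$\theta=\alpha+\ii\sqrt N,\qquad F=\theta\sqrt{\theta^2+2c\theta+1}=\xi+\ii\eta.$$
Again $\eta>0$. Expanding $F^2$ and using $m_++m_-=\alpha^2+c\alpha-N$, we obtain
$$2\xi\eta=\sqrt N(P+Q),\qquad\xi^2-\eta^2=2Z+\delta^2-\kappa^2N/4.$$
These two relations give
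\begin{equation}\label{Disc}
2\delta^2Z+NPQ\;=\;(\xi^2-\delta^2)(\eta^2+\delta^2).
\end{equation}
They also show that the reflection-invariant quantity
$$E\;=\;\sqrt N\,\xi\eta-\tfrac12\delta(X-Y)-\tfrac12|\delta|H$$
equals $NQ+\delta Y$ when $\delta\ge0$.

Finally, regard $M_\pm=\frac12(\theta^2+c\theta\pm F)$ as functions of $(\theta,c)$. They are the roots of $M^2-(\theta^2+c\theta)M+\sigma\theta^2/2$, and implicit differentiation gives
\begin{equation}\label{M}
M_+\,\partial_\theta M_-\;=\;\sigma\,\partial_cM_-.
\end{equation}
The Stieltjes transform of the semicircle law yields
$$M_-=\frac1{2\pi}\int\frac{\theta}{\theta+z}\,\big(2\sigma-(z-c)^2\big)_+^{1/2}\,dz,$$
where the integrand is supported in $z>0$. Hence $\partial_\theta M_-$ is a positive mixture of the numbers $z(\theta+z)^{-2}$, and $\im\partial_\theta M_-<0$.

\medskip
\noindent{\it Step 3: propagation.} We show that on every $[y,x]\subset I$,
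\begin{equation}\label{Three}
H>0,\qquad\xi>|\delta|,\qquad E>0.
\end{equation}
Let $h=x-y\to0$. Locally uniformly in $s$, we have $\theta/h\to\vartheta$, $F/h\to\Phi(\vartheta)$, $\delta/h\to m'$ and $(X-Y)/h^2\to2\nu\nu'$. Therefore
$$\frac{H}{h^3}\to\tfrac12\BB_3(2A),\qquad\frac{\xi-|\delta|}{h}\to\xi_0-|m'|,\qquad\frac{E}{h^3}\to\nu(\xi_0\eta_0-m'\nu').$$
The three limits are positive, so that (\ref{Three}) holds near the diagonal. If it fails somewhere, there is an interval $[y,x]$ on which it fails although it holds on all proper subintervals. On $[y,x]$ the three inequalities hold in the weak sense. We rule out each equality in turn.

We have $-\partial_x\partial_yH\ge0$ on every subinterval. Indeed, we may suppose $\delta\ge0$ by reflection, and then use (\ref{H1}) if $2m_-\ge\sigma$ and (\ref{H2}) otherwise. Since $\partial_xH$ vanishes on the diagonal, $H$ is non-decreasing in $x$. Hence $H>0$ on $[y,x]$.

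Suppose that $\xi=|\delta|$. By reflection we may assume that $\delta\ge0$, and that $X\le Y$ if $\delta=0$. In both cases
$$q\;=\;X-Y-H-2\eta\sqrt N\;<\;0.$$
This is obvious if $\delta=0$, and follows from $E\ge0$ and $H>0$ if $\delta>0$. We have identically $\xi-\delta=2(m_--\re M_-)=2(\re M_+-m_+)$. At our point $m_+=\re M_+$, whence
$$\partial_x\theta-M_+\;=\;\ii\Big(\frac{X}{2\sqrt N}-\im M_+\Big)\;=\;\frac{\ii\,q}{4\sqrt N}\cdot$$
By (\ref{M}),
$$\partial_x(\xi-\delta)\;=\;-2\re\big((\partial_x\theta-M_+)\,\partial_\theta M_-\big)\;=\;\frac{q\,\im\partial_\theta M_-}{2\sqrt N}\;>\;0.$$
This is impossible, since $\xi-\delta$ is positive for slightly smaller $x$. Hence $\xi>|\delta|$.

Suppose last that $E=0$. Then $\delta\neq0$, and we may assume that $\delta>0$. From $NQ+\delta Y=0$ we get $Q\le0$, $Y=-NQ/\delta$ and $X=NP/\delta-H$. By (\ref{Id}),
\begin{align*}
\partial_xE&=(2N+\delta)Z+\tfrac12PY+X(Q-Y)\\
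&=\frac{2N+\delta}{2\delta^2}\,\big(2\delta^2Z+NPQ\big)+H(Y-Q).
\end{align*}
This is positive by (\ref{Disc}) and (\ref{Pos}), which is again impossible. Thus (\ref{Three}) always holds, and in particular $H>0$. \qed

\section{Proof of Theorem \ref{T3}}

We use the Keller--Osserman bound. If $D\ge0$ is continuous on $[a,b]$ and $D''\ge6D^2$, then
\begin{equation}\label{KO}
D(s)\;\le\;(s-a)^{-2}+(b-s)^{-2}.
\end{equation}
Indeed, the right-hand side $\bar D$ satisfies $\bar D''\le6\bar D^2$. Hence $D-\bar D$ is convex wherever it is positive, and it tends to $-\infty$ at both ends.

\subsection{Existence}

Consider the function $0$ and, for each finite endpoint of $I$, the function $1/(4\sinh^2(d/2))$. All of them solve (\ref{ODE}) with $\rho=0$. Let $\underline m$ be their maximum, and let $J_n$ be compact intervals increasing to $I$. On $J_n$, minimize the convex functional
$$\int\Big(\frac{m'^2+m^2}{2}+2|m|^3\Big)\,ds-\int m\,d\rho$$
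over the functions in $H^1(J_n)$ which agree with $\underline m$ at the endpoints. The minimizer $m_n$ solves $-m''+m+6|m|m=\rho$.

The difference between $m_n$ and a solution with a smaller right-hand side is concave wherever it is negative. This gives first $m_n\ge\underline m$, and then $m_{n+1}\ge m_n$ on $J_n$. For $n\ge j$, the function $D=m_n-m_j$ is convex on $J_j$ and satisfies $D''\ge6D^2$. By (\ref{KO}), the sequence $m_n$ converges locally uniformly. Its limit solves (\ref{ODE}) and dominates $\underline m$.

\subsection{Uniqueness and representation}

Let $m_1$ and $m_2$ be two solutions, and let $D=m_1-m_2$. Then
$$D''=(1+6m_1+6m_2)D.$$
If $D\not\equiv0$, we may suppose by symmetry that $D(s_0)>0$ and $D'(s_0)\ge0$. Let $b$ be the right endpoint of $I$. On $[s_0,b)$, the function $D$ is positive and non-decreasing, and $D''\ge6D^2$. By (\ref{KO}), $b$ is finite and $D=O(d^{-2})$, where $d=b-s$.

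On the other hand, Lemma \ref{Grad} gives $D''\ge12d^{-2}D$. Therefore $d^4D'+4d^3D$ is non-decreasing, and hence at least some $\eps>0$. This means that $(d^{-4}D)'\ge\eps d^{-8}$. So $D$ grows at least like $d^{-3}$, a contradiction.

The function $f$ built from $m_{I,\rho}$ is continuous, since $m_{I,\rho}\ge\underline m$ implies (\ref{Edge}). It belongs to $\cW_2$, which is $\HM_2$ by Theorem \ref{T2}. Conversely, let $f\in\HM_2$. Then $\rho=m+6m^2-m''$ is a non-negative Radon measure on $I$, and $m=m_{I,\rho}$ by Lemma \ref{Grad} and uniqueness. \qed

\section{Proof of Theorem \ref{T4}}

\subsection{The function $f_k$ belongs to $\HM_k$}

Let $a=1-\eps+\ii\eps$, so that $f_k(x)=|x+a|^2(1+x)^{-5}$ and $|a|\ge2/3$. Put
$$S=1+u^2+uw,\qquad\zeta=\frac{u^2(a-1)}{a},\qquad\omega=(a-1)(1-u^2+\zeta).$$
Then $f_k(uv)f_k(u/v)=|a|^2S^{-5}|S+\omega|^2$. With $T=(j+3)/(3S)$, the $j$-th derivative of this function in $w$ is $(-1)^j$ times a positive multiple of
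$$1+2T\re\omega+\frac{3(j+4)}{4(j+3)}T^2|\omega|^2\;\ge\;1+2T\re\omega+\frac34T^2|\omega|^2.$$

Suppose that $|1-u^2|\ge4|\zeta|$. Then, modulo $\pi$, the argument of $\omega$ differs from $3\pi/4$ by at most $\arcsin(1/4)<\pi/12$. Hence $(\re\omega)^2\le\frac34|\omega|^2$, and the right-hand side is non-negative for every $T$.

In the other case, $|\omega|\le5|a-1||\zeta|\le15\eps^2u^2$. Since $S\ge u^2$, for $j\le k$ we get
$$2T|\omega|\le10(k+3)\eps^2=1,$$
and the right-hand side is again non-negative. \qed

\subsection{Non-integer powers}

Fix a non-integer $p>0$ and let
$$\Psi(\lambda)=\lambda^{-5p}\big((\lambda-1)^2+1\big)^p,$$
so that $f_k^p(x)=\eps^{-3p}\,\Psi((1+x)/\eps)$. For $\lambda>2$ we can write $\Psi(\lambda)=\sum_n a_n\lambda^{-3p-n}$ with $a_n=O(2^n)$. Hence $\Psi$ is the Laplace transform of the function
$$\psi(t)=\sum_{n\ge0}\frac{a_n\,t^{3p+n-1}}{\Gamma(3p+n)},$$
which is continuous on $(0,\infty)$ and does not depend on $k$.

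The function $\psi$ takes a negative value. To see this, recall Landau's theorem: the abscissa of convergence of the Laplace transform of a non-negative function is a singular point (\cite{W}, Chapter II, Theorem 5b). Since $\Psi$ is analytic at every point of $(0,\infty)$, the inequality $\psi\ge0$ would make $\Psi$ holomorphic on $\re\lambda>0$. It would then have a zero of non-integer order $p$ at $1+\ii$, which is absurd.

Choose $t_p$ with $\psi(t_p)<0$. The Post--Widder formula (\cite{W}, Chapter VII, Theorem 6a) states that
$$\frac{(-1)^j}{j!}\Big(\frac{j}{t_p}\Big)^{j+1}\Psi^{(j)}\Big(\frac{j}{t_p}\Big)\;\longrightarrow\;\psi(t_p).$$
Hence there is an integer $j_p$ such that $(-1)^j\Psi^{(j)}(j/t_p)<0$ for all $j\ge j_p$.

Suppose now that $f_k^p\in\HM_j$. Then $f_k^p(x)f_k^p(y)$ is $j$-monotone in $x+y$ when $xy$ is fixed. Letting $xy\to0$, we see that $f_k^p$ is $j$-monotone on $(0,\infty)$. That is, $(-1)^j\Psi^{(j)}\ge0$ on $(1/\eps,\infty)$. This is impossible if $j\ge j_p$ and $j>t_p/\eps$. Since $1/\eps\le5\sqrt k$, we can take $C_p=j_p+5t_p$. \qed

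\section{Examples}

\subsection{Extremal functions of order two}

In Theorem \ref{T3}, the pair $I=(-\infty,0)$, $\rho=0$ gives $m=1/(4\sinh^2(s/2))$ and $f(x)=(1-x)_+$.

Next let $q\in(0,1)$. The pair $I=\RR$, $\rho=2q(1+q)(1-q)^{-3}\delta_0$ gives $m(s)=qe^{-|s|}(1-qe^{-|s|})^{-2}$ and
$$f(x)\;=\;(1-qx)\,{\bf 1}_{\{x\le1\}}+x^{-2q/(1-q)}(1-q/x)\,{\bf 1}_{\{x>1\}}.$$
This function is positive everywhere. Since $m''=m+6m^2$ away from the origin, one has $f^p\in\HM_2$ if and only if $p\ge1$. In particular, $f$ is not power regular.

\subsection{Cauchy-type functions}

The next statement contains the conjecture made in Remark 7(b) of \cite{BS}. It also gives a family on which $\cW_k$ and $\HM_k$ agree for every $k$.

\begin{proposition}
Let $p>0$, $\gamma\in(0,\pi)$ and $f(x)=(1+2x\cos\gamma+x^2)^{-p}$. The following are equivalent: $f\in\HM_k$; $f\in\cW_k$; $\cos\gamma$ is at least the largest zero of the Gegenbauer polynomial $C_k^p$.
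\end{proposition}

\begin{proof}
Let $z=ue^{\ii\gamma}$ and
$$\zeta=w+z+z^{-1}=\frac{(1+zv)(1+z/v)}{z}\cdot$$
Then $f(uv)f(u/v)=|u\zeta|^{-2p}$. The generating function of the Gegenbauer polynomials (\cite{AAR}, Section 6.4) gives
$$(-\partial_w)^j|\zeta|^{-2p}\;=\;j!\,|\zeta|^{-2p-j}\,C_j^p(\cos\arg\zeta).$$
The product formula for $\zeta$ shows that $|\arg\zeta|<\gamma$. For $w=2$, the angle $\arg\zeta=2\arg(1+z)-\gamma$ already takes every value in $(-\gamma,\gamma)$ as $u$ varies. Hence each of the first two conditions means that $C_j^p\ge0$ on $(\cos\gamma,1]$ for all $j\le k$. This is the third condition, because the zeros of $C_j^p$ are simple and the largest one increases with $j$.
\end{proof}

\end{document}
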